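\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Randomizing a Synthetic Control Design\\ Costs One Treated Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When only $m$ of $J$ large units can be treated, synthetic control designs give up randomization to obtain treated units that resemble the population. This article determines what that exchange is worth when $m$ is fixed, $J$ is large, and the predictors are Gaussian, with any dimension and covariance and with imbalance measured in any norm. The best set of $m$ units reaches the $J^{-m+o(1)}$ quantile of the imbalance under complete randomization. Unbiased designs cannot get below the $J^{-(m-1)+o(1)}$ quantile. Our main result is that one more treated unit removes the trade-off between balance and robustness. There is a randomized design with $m+1$ treated units for which the difference in means is exactly unbiased, its worst-case variance is at most that of complete randomization with $m$ treated units, and the imbalance reaches the $J^{-m+o(1)}$ quantile. The first two properties hold for arbitrary predictors and potential outcomes. Under a Gaussian factor model with idiosyncratic noise, the design has smaller mean squared error than every synthetic control design with $m$ treated units. The extra unit is necessary, and the variance bound is sharp.
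\end{abstract}

\section{Introduction}

A grocery chain wants to know what same-day delivery would do to its national sales. The service must be launched in a whole metropolitan area at once, and the chain can pay for three launches. One analyst proposes drawing the three areas at random. The estimate would then be unbiased whatever drives sales, but the three areas might look nothing like the country. A second analyst proposes searching all triples for the one whose past sales and demographics best reproduce the national averages. This is the synthetic control design of Abadie and Zhao (2021). It can be far more accurate when those predictors describe the outcomes well, and it offers no protection when they do not.

Abadie and Zhao bound the bias of their design under an assumption on the quality of its fit, and they compare it with randomization numerically. Two questions remain. How good a fit can the choice of a few units achieve? And how much of it must be surrendered to recover the guarantees of a randomized experiment?

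We answer both questions for large Gaussian populations. With $J$ candidates and $m$ treated units, optimization is worth as much as taking the best of about $J^m$ independent random assignments. Requiring unbiasedness reduces this to at most about $J^{m-1}$. With $m+1$ treated units, however, a single randomized design has the balance of the optimized experiment with $m$ treated units \emph{and} the robustness of the completely randomized one. In the example, the chain can have what both analysts want for the price of a fourth launch. The number of candidates needed for this conclusion does not depend on the number of predictors, their covariance, or the norm used to measure imbalance.

The tension between balance and randomization is an old one (Efron, 1971). Wu (1981) gives a minimax case for complete randomization, while Bertsimas, Johnson and Kallus (2015) and Kasy (2016) argue for optimized assignments. Doudchenko et al.\ (2021) and Lu et al.\ (2022) develop optimized designs for panel data. Bottmer et al.\ (2024) take complete randomization as given and modify the synthetic control estimator to make it unbiased.

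Several articles seek a compromise. Rerandomization (Morgan and Rubin, 2012) discards poorly balanced assignments, but it is generally biased when the arms have different sizes. Krieger, Azriel and Kapelner (2019), Banerjee et al.\ (2020) and Wang and Li (2022) show, in different senses, that improving balance need cost little robustness when both arms are large. Kallus (2018, 2021) optimizes over distributions of assignments by semidefinite programming, as we do. Harshaw et al.\ (2024) give a finite-sample trade-off between balance and worst-case variance for arbitrary covariates, and Cytrynbaum (2026) derives rates for nonparametric outcome models. Turner, Meka and Rigollet (2020) find the optimal maximum-norm imbalance of Gaussian vectors split between two large arms. Our setting differs in that the number of treated units stays bounded, so no limit theorem applies to the treated arm, and our benchmark is the best assignment for the data at hand. To our knowledge, no earlier design matches that benchmark while retaining unbiasedness and the worst-case variance of complete randomization.

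The proof has two parts. The first couples $m+1$ Gaussian vectors so that their mean falls in a given convex set, while keeping them as close to independent as the result requires. It uses the process of F\"ollmer (1985) and Lehec (2013), and the conversion of martingales into drifts from Eldan and Mikulincer (2020). Writing such a martingale as an average of correlated Brownian motions is a known device in that literature. What is new here is the exact accounting of the information in $m+1$ coupled vectors against $m$ independent ones. The second part realizes the coupling on a finite sample. It is a form of the mutual covering lemma (see Liu, Yassaee and Verd\'u, 2020) that also preserves exact marginals and a variance inequality. Liu et al.\ (2023) prove related spectral bounds for random geometric graphs. Two other results are close in spirit: the threshold for perfect matchings in random hypergraphs (Johansson, Kahn and Vu, 2008), where an exponent also drops by one, and the bound of Owen (1997) that Latin hypercube sampling wastes at most one observation.

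Section~\ref{sec:designs} defines the designs, and Section~\ref{sec:formal} states the results. Section~\ref{sec:ill} works through examples, including one showing that a distributional assumption is needed. Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Optimized and Randomized Designs}\label{sec:designs}

There are $J$ units. Unit $j$ has predictors $X_j\in\R^d$, such as covariates and past outcomes, that are observed before the experiment. Its potential outcomes in a given experimental period are $Y^I_j$ with the intervention and $Y^N_j$ without it. A bar denotes an average over all units, and a bar with subscript $S$ an average over the set $S$. The target is $\tau=\bar Y^I-\bar Y^N$.

A \emph{design} uses $X=(X_1,\ldots,X_J)$, and possibly an independent randomization device, to choose weight vectors $w$ and $v$. Each is nonnegative and sums to one, and $w_jv_j=0$ for all $j$. Units with $w_j>0$ are treated, and the estimator is
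\[
\hat\tau=\sum_j w_jY^I_j-\sum_j v_jY^N_j .
\]
Let $\mathcal W_m$ be the set of weight vectors with at most $m$ positive entries. Unbiasedness for all fixed potential outcomes requires $E[w_j\mid X]=1/J$ for every $j$.

Fix a seminorm $\|\cdot\|$ on $\R^d$. The \emph{imbalance} of $w$ is
\[
\Delta(w)=\Big\|\sum_j w_jX_j-\bar X\Big\| .
\]
The constrained design of Abadie and Zhao minimizes $\Delta(w)^2+\Delta(v)^2$ over $w\in\mathcal W_m$ and $v$, using the Euclidean norm. Other seminorms cover the largest standardized difference in means, or the worst-case bias over any bounded class of linear outcome models.

A \emph{difference-in-means design} selects a set $S$ of fixed size $n$ and uses equal weights on $S$ and on its complement. We write $\Delta(S)=\|\bar X_S-\bar X\|$. The imbalance of the control arm is then $n\Delta(S)/(J-n)$, and
\begin{equation}\label{eq:err}
\hat\tau-\tau=\frac{J}{J-n}(\bar y_S-\bar y),\qquad y=\Big(1-\frac nJ\Big)Y^I+\frac nJ\,Y^N .
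\end{equation}
Let $V(y)=\sum_j(y_j-\bar y)^2/(J-1)$. Under complete randomization, $\hat\tau$ is unbiased with variance $(1/n+1/(J-n))V(y)$.

From now on, $n=m+1$. We call a difference-in-means design with $n$ treated units \emph{$m$-robust} if, for every value of $X$,
\begin{equation}\label{eq:robust}
\Pr(j\in S\mid X)=\frac nJ\ \text{ for all } j,\qquad
E[(\bar y_S-\bar y)^2\mid X]\le\Big(1-\frac nJ\Big)^2\frac{V(y)}{m}\ \text{ for all } y\in\R^J .
\end{equation}
By \eqref{eq:err}, such a design is exactly unbiased and has variance at most $V(y)/m$, whatever the potential outcomes. Its worst-case variance over outcomes with $V(Y^I),V(Y^N)\le1$ is thus smaller than that of complete randomization with $m$ treated units. With constant effects, its variance is no larger for any outcome vector. The design also supports exact randomization tests of the sharp null hypothesis.

The conditions in \eqref{eq:robust} are linear equations and a linear matrix inequality in the $\binom Jn$ assignment probabilities. Complete randomization with $n$ treated units satisfies them when $J\ge n^2$. So the problem
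\begin{equation}\label{eq:sdp}
\min\ E[\Delta(S)^2\mid X]\quad\text{subject to \eqref{eq:robust}}
\end{equation}
is a feasible semidefinite program, of size polynomial in $J$ for fixed $m$. It uses only the data and the seminorm. The question is how much balance the constraints leave available.

\section{Formal Results}\label{sec:formal}

\begin{assumption}\label{as:gauss}
$X_1,\ldots,X_J$ are i.i.d.\ Gaussian vectors, and $s^2=E\|X_1-EX_1\|^2>0$.
\end{assumption}

The dimension, mean and covariance are unrestricted. In particular, $d$ may exceed $J$. Unless we condition on $X$, probabilities refer to both the predictors and the randomization. For $\alpha>0$, define $r(\alpha)$ and $b(\alpha)$ by
\[
\Pr\big(\|X_1-EX_1\|\le r(\alpha)\big)=J^{-\alpha},\qquad b(\alpha)=(1/m-1/J)^{1/2}\,r(\alpha).
\]
Then $b(\alpha)$ is exactly the $J^{-\alpha}$ quantile of $\Delta(S)$ under complete randomization with $m$ treated units. A larger $\alpha$ means better balance. Our first theorem locates the benchmark.

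\begin{theorem}\label{th:bench}
Fix $m\ge1$ and $\eps\in(0,1/2]$, and let $\delta_J=sJ^{-\eps/(3m)}$. There is a $J_0$, depending only on $m$ and $\eps$, such that if $J\ge J_0$ and Assumption~\ref{as:gauss} holds, each of the following has probability at least $1-\eps$.
\begin{enumerate}[label=(\roman*)]
\item $b(m+\eps)\le\min_{|S|=m}\Delta(S)\le(1+\eps)\,b(m-\eps)$.
\item $\min_{w\in\mathcal W_m}\Delta(w)\ge b(m+\eps)-\delta_J$.
\item $\Delta(w)\ge b(m-1+\eps)-\delta_J$, for any given design with $w\in\mathcal W_m$ and $E[w_j\mid X]=1/J$ for all $j$. For a difference-in-means design with $m$ treated units, $\delta_J$ can be dropped.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) describe the fit that the optimized design can achieve. Part (iii) says that unbiasedness has a price. An unbiased design needs a well-balanced set around almost every unit, and only about $J^{m-1}$ sets contain a given unit. The next theorem is our main result. It shows that one treated unit pays this price in full, and pays for the variance guarantee as well.

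\begin{theorem}\label{th:main}
Fix $m\ge1$ and $\eps\in(0,1/2]$. There is a $J_0$, depending only on $m$ and $\eps$, such that if $J\ge J_0$ and Assumption~\ref{as:gauss} holds, there is an $m$-robust design with $m+1$ treated units for which
\[
\Pr\big(\Delta(S)\le b(m-\eps)\big)\ge1-\eps .
\]
\end{theorem}

The bound has no additive error, so it is informative both when $b(m)$ is comparable to $s$ and when it is polynomially small in $J$. Assumption~\ref{as:gauss} enters only the statement about balance. If the predictors are not Gaussian, or are unrelated to the outcomes, \eqref{eq:robust} still holds.

Counting alone does not explain the theorem. Each unit belongs to about $J^m$ sets of size $m+1$, but the well-balanced sets favor units near the center. An unbiased design must use all units equally often, and this reduces the supply of usable sets. On the other hand, a mean of $m+1$ units is less dispersed than a mean of $m$. The core of the proof shows that the second effect outweighs the first, for every norm and in every dimension.

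We now turn to estimation error.

\begin{assumption}\label{as:out}
$Y^I_j=a_I+\beta_I'X_j+e^I_j$ and $Y^N_j=a_N+\beta_N'X_j+e^N_j$. The pairs $(e^I_j,e^N_j)$ are i.i.d.\ and independent of $X$, with mean zero and variances $\sigma_I^2$ and $\sigma_N^2$. The coefficients $\beta_I,\beta_N$ lie in a bounded symmetric set $\mathcal C$, and $\|x\|=\sup_{\beta\in\mathcal C}|\beta'x|$.
\end{assumption}

The linear factor model of Abadie and Zhao has this form when each unit's covariates, loadings and shocks are jointly Gaussian and i.i.d.\ across units. The factor paths may be arbitrary, and $\beta_I,\beta_N$ are the coefficients of the best predictors given $X_j$. Conditional on $X$ and on the realized assignment, the largest mean squared error over $\beta_I,\beta_N\in\mathcal C$ is
\begin{equation}\label{eq:mse}
M(w,v)=\big(\Delta(w)+\Delta(v)\big)^2+\sigma_I^2\sum_jw_j^2+\sigma_N^2\sum_jv_j^2-\frac{\Var(e^I_1-e^N_1)}{J}.
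\end{equation}
The first term is the square of the worst-case post-randomization bias, which is the concern that motivates synthetic control designs.

\begin{theorem}\label{th:mse}
Fix $m\ge1$ and $\kappa>0$. There is a $J_0$, depending only on $m$ and $\kappa$, such that if $J\ge J_0$ and Assumption~\ref{as:gauss} holds, the design that solves \eqref{eq:sdp} satisfies
\[
E\,\Delta(S)^2\le E\min_{w\in\mathcal W_m}\Delta(w)^2+\kappa s^2 .
\]
If, in addition, Assumption~\ref{as:out} holds and $\sigma_I^2\ge\kappa(s^2+\sigma_N^2)$, its weights $(w^*,v^*)$ satisfy
\[
E\,M(w^*,v^*)\le E\min_{w\in\mathcal W_m,\,v}M(w,v)-\frac{\sigma_I^2}{2m(m+1)} .
\]
\end{theorem}

The condition on $\sigma_I^2$ says that noise accounts for a share of the outcome variation that is bounded away from zero. The randomized design then outperforms every design with $m$ treated units, including those that optimize their weights, on the criterion such designs are meant to minimize.

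With $m+1$ treated units, one might hope to keep the variance factor $1/(m+1)$ instead of $1/m$. This is impossible once many predictors are balanced.

\begin{theorem}\label{th:sharp}
Fix $m$. Let the $X_j$ be i.i.d.\ $N(0,I_d)$, let $\|\cdot\|$ be Euclidean, and let $J,d\to\infty$. If difference-in-means designs with $m+1$ treated units have $\Pr(j\in S\mid X)=(m+1)/J$ for all $j$ and $E\Delta(S)^2=o(d)$, then
\[
\sup_{y:\,V(y)=1}E[(\bar y_S-\bar y)^2\mid X]\ge\frac1m-o_P(1).
\]
\end{theorem}

\section{Illustrations}\label{sec:ill}

\paragraph{Few predictors.} Fix the dimension, a nonsingular covariance and a norm. Then $b(\alpha)$ has order $J^{-\alpha/d}$. The best set of $m$ units has imbalance $J^{-m/d+o(1)}$, and an unbiased difference-in-means design with $m$ treated units cannot improve on $J^{-(m-1)/d+o(1)}$. An $m$-robust design attains $J^{-m/d+o(1)}$.

\paragraph{Many predictors.} Let $X_j\sim N(0,I_d)$, with the Euclidean norm and $d=\lceil c\log J\rceil$. By Cram\'er's theorem, $r(\alpha)^2/d\to g(\alpha)$, where $g(\alpha)\in(0,1)$ solves
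\[
g-1-\log g=2\alpha/c .
\]
Take $m=3$ and $c=4$, and normalize the squared imbalance under complete randomization with three treated units to one. In the limit, the optimized design attains $g(3)\approx0.090$, with or without weights. No unbiased design with three treated units gets below $g(2)\approx0.159$. A $3$-robust design with four treated units attains $0.090$ or less. If instead $d\to\infty$ with $d=o(\log J)$, the solution of \eqref{eq:sdp} has $E\Delta(S)^2=o(d)$, so it attains the bound in Theorem~\ref{th:sharp}.

\paragraph{A population where one unit is not enough.} Let $X_j=0$ with probability $1/2$, and otherwise let $X_j$ be a uniformly chosen coordinate vector of $\R^d$. Use the Euclidean norm, and let $J\to\infty$. Treating one unit with $X_j=0$ gives limiting imbalance $1/(2\sqrt d)$. An unbiased design with $k$ treated units puts expected weight tending to $1/2$ on the other units. Its limiting expected imbalance is therefore at least $1/(2\sqrt k)-1/(2\sqrt d)$, and matching one optimized unit requires $k\ge d/4$. So no bound on the number of extra units holds for all populations.

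\section{Conclusions}\label{sec:concl}

Synthetic control designs respond to the poor balance of complete randomization when few units are treated. For large Gaussian populations, we have shown that this problem can be solved without abandoning randomization. One additional treated unit is necessary and sufficient to combine the balance of the optimized design with exact unbiasedness. The same unit also secures the worst-case variance of the completely randomized experiment.

The balance results are asymptotic in $J$ for fixed $m$, and our proofs give no practical value of $J_0$. For a given data set, the constraints in \eqref{eq:sdp} hold regardless, and its value can be compared with the optimized fit before any unit is treated. Against unequally weighted competitors, our comparison does not resolve imbalances that are negligible relative to $s$. It remains open which non-Gaussian populations have a bounded price of randomization.

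\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Abadie, A., and J. Zhao (2021). Synthetic controls for experimental design. arXiv:2108.02196.
\item Banerjee, A., S. Chassang, S. Montero, and E. Snowberg (2020). A theory of experimenters: Robustness, randomization, and balance. \emph{American Economic Review} 110.
\item Bertsimas, D., M. Johnson, and N. Kallus (2015). The power of optimization over randomization in designing experiments involving small samples. \emph{Operations Research} 63.
\item Bottmer, L., G. Imbens, J. Spiess, and M. Warnick (2024). A design-based perspective on synthetic control methods. \emph{Journal of Business \& Economic Statistics} 42.
\item Brascamp, H., and E. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{Journal of Functional Analysis} 22.
\item Cytrynbaum, M. (2026). The limits of experimental design: Covariate balance beyond low dimension. arXiv:2608.18057.
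\item Doudchenko, N., et al.\ (2021). Synthetic design: An optimization approach to experimental design with synthetic controls. arXiv:2112.00278.
\item Efron, B. (1971). Forcing a sequential experiment to be balanced. \emph{Biometrika} 58.
\item Eldan, R., and D. Mikulincer (2020). Stability of the Shannon--Stam inequality via the F\"ollmer process. \emph{Probability Theory and Related Fields} 177.
\item F\"ollmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}. Springer.
\item Harshaw, C., F. S\"avje, D. Spielman, and P. Zhang (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{Journal of the American Statistical Association} 119.
\item Johansson, A., J. Kahn, and V. Vu (2008). Factors in random graphs. \emph{Random Structures \& Algorithms} 33.
\item Kallus, N. (2018). Optimal a priori balance in the design of controlled experiments. \emph{Journal of the Royal Statistical Society B} 80.
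\item Kallus, N. (2021). On the optimality of randomization in experimental design. \emph{Journal of the Royal Statistical Society B} 83.
\item Kasy, M. (2016). Why experimenters might not always want to randomize, and what they could do instead. \emph{Political Analysis} 24.
\item Krieger, A., D. Azriel, and A. Kapelner (2019). Nearly random designs with greatly improved balance. \emph{Biometrika} 106.
\item Lehec, J. (2013). Representation formula for the entropy and functional inequalities. \emph{Annales de l'IHP, Probabilit\'es et Statistiques} 49.
\item Liu, J., M. Yassaee, and S. Verd\'u (2020). Sharp bounds for mutual covering. arXiv:1901.00179.
\item Liu, S., S. Mohanty, T. Schramm, and E. Yang (2023). Local and global expansion in random geometric graphs. \emph{Proceedings of STOC}.
\item Lu, Y., J. Li, L. Ying, and J. Blanchet (2022). Synthetic principal component design. arXiv:2211.15241.
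\item Morgan, K., and D. Rubin (2012). Rerandomization to improve covariate balance in experiments. \emph{Annals of Statistics} 40.
\item Neveu, J. (1976). Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien. \emph{Annales de l'IHP B} 12.
\item Owen, A. (1997). Monte Carlo variance of scrambled net quadrature. \emph{SIAM Journal on Numerical Analysis} 34.
\item Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics} 12.
\item Turner, P., R. Meka, and P. Rigollet (2020). Balancing Gaussian vectors in high dimension. \emph{Proceedings of COLT}.
\item Wang, Y., and X. Li (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Annals of Statistics} 50.
\item Wu, C.-F. (1981). On the robustness and efficiency of some randomized designs. \emph{Annals of Statistics} 9.
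\end{list}}

\appendix
\section{Proofs}

Write the predictors as an injective affine image of standard Gaussian vectors, and pull back the seminorm. We may then assume that $X_j\sim\gamma$ on $\R^d$, where $\gamma$ denotes the standard Gaussian measure in whichever dimension is appropriate. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. Constants $C$, and the meaning of ``large $J$'', depend only on $m$ and on the fixed parameters $\eps,\eta,\kappa$. They never depend on $d$ or on the seminorm. Time integrals run over $[0,1]$ unless indicated. We use four standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem). In particular, $r\mapsto\log\gamma(\|x\|\le r)$ is concave.
\item If $Z$ has a log-concave density with respect to $\gamma$, then $\Var f(Z)\le E|\nabla f(Z)|^2$ (Brascamp and Lieb, 1976).
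\item $\Pr(\|X_1\|>s(1+z))\le e^{-z^2/2}$ for $z\ge0$. This is Gaussian concentration, since $\|\cdot\|$ is $s$-Lipschitz.
\item For symmetric $D\times D$ matrices $A_i$ and independent uniform signs $\epsilon_i$ (Tropp, 2012, Theorem 4.1),
\[
\Pr\Big(\big\|\textstyle\sum_i\epsilon_iA_i\big\|_{\rm op}\ge z\Big)\le2D\exp\Big(-z^2\big/\big(2\|\textstyle\sum_iA_i^2\|_{\rm op}\big)\Big).
\]
\end{enumerate}

\subsection{Two Technical Lemmas}

Call a random variable $L$ a \emph{cost} for a random vector $U$ if $E[e^{-L}f(U)]\le\int f\,d\gamma$ for all measurable $f\ge0$. In that case, on any event where $L\le\ell$, the sub-probability law of $U$ has density at most $e^\ell$ with respect to $\gamma$. For a matrix process $H$, let
\[
\cE(H)=\frac12\int\frac{|H_t-I|^2}{1-t}\,dt .
\]
The first lemma is a pathwise version of the entropy bound in Eldan and Mikulincer (2020, Section 2).

\begin{lemma}\label{lem:cost}
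Let $U$ be a continuous martingale with $U_0=0$ and covariation $H_t^2\,dt$, where $0\prec H_t\preceq2I$ and $E\cE(H)<\infty$. Then $U_1$ has a cost $L$ with $E(L-\cE(H))^2\le8E\cE(H)$.
\end{lemma}

\begin{proof}
The process $B=\int H^{-1}dU$ is a Brownian motion. Put
\begin{equation}\label{eq:drift}
u_t=\int_0^t\frac{H_z-I}{1-z}\,dB_z,\qquad L=\int u_t'\,dB_t+\frac12\int|u_t|^2dt .
\end{equation}
By the stochastic Fubini theorem and It\^o's isometry, $U_1=B_1+\int u_t\,dt$ and $E\int|u_t|^2dt=2E\cE(H)$. Apply Girsanov's theorem to the drift switched off when its energy reaches $k$. This gives $E[e^{-L}f(U_1);\int|u_t|^2dt<k]\le\int f\,d\gamma$. Letting $k\to\infty$ shows that $L$ is a cost.

It\^o's formula gives
\[
(1-t)|u_t|^2=-\int_0^t|u_z|^2dz+2\int_0^tu_z'(H_z-I)\,dB_z+\int_0^t\frac{|H_z-I|^2}{1-z}\,dz .
\]
Since $E|u_t|^2$ is increasing and integrable, the left side tends to zero in $L^1$ as $t\to1$. Hence $L-\cE(H)=\int u_t'H_t\,dB_t$, whose second moment is at most $8E\cE(H)$.
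\end{proof}

Let $\cK$ be a ball of the seminorm, centered at zero, and let $\phi=-\log\gamma(\cK)$. Let $W$ be a Brownian motion conditioned on $W_1\in\cK$, and put
\[
\Gamma_t=\Cov(W_1\mid W_t)/(1-t).
\]
Given $W_t=x$, the vector $W_1$ is $N(x,(1-t)I)$ conditioned on $\cK$. So (F2) gives $0\prec\Gamma_t\preceq I$.

We use the following properties of this F\"ollmer process (Lehec, 2013; Eldan and Mikulincer, 2020, Section 2). There is a Brownian motion $B$, adapted to $W$, with $W_1=\int\Gamma_t\,dB_t$, and $E\cE(\Gamma)=\phi$. For $H=\Gamma$, the process $u$ in \eqref{eq:drift} is the drift of $W$. It equals $\nabla\log h_t(W_t)$, where $h_t(x)=\gamma((\cK-x)/\sqrt{1-t})$.

Apply It\^o's formula to $\log h_t(W_t)$, which runs from $-\phi$ to $0$. It shows that the corresponding $L$ in \eqref{eq:drift} is the constant $\phi$. Lemma~\ref{lem:cost} therefore yields
\begin{equation}\label{eq:conc}
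E(\cE(\Gamma)-\phi)^2\le8\phi .
\end{equation}

\begin{lemma}\label{lem:theta}
Let $\Theta=\int|I-\Gamma_t^2|^2dt$. Then $E\Theta\le d-E|W_1|^2$ and $\Var\Theta\le512\phi$.
\end{lemma}

\begin{proof}
The first claim follows from $|I-\Gamma_t^2|^2\le\tr(I-\Gamma_t^2)$ and It\^o's isometry.

For the second, view $\Gamma_t$ as a function of $x=W_t$. Let $\xi=(W_1-E[W_1\mid W_t=x])/\sqrt{1-t}$, under the conditional law. It has covariance $\Gamma_t$ and satisfies (F2). The conditional laws form an exponential family, so $\partial_e\Gamma_t=E[\xi\xi'(e'\xi)]/\sqrt{1-t}$ for each unit vector $e$. Put $P=-4\Gamma_t(I-\Gamma_t^2)$, so that $|P|\le8|I-\Gamma_t|$. By Cauchy--Schwarz and (F2),
\[
\big|\partial_e|I-\Gamma_t^2|^2\big|=\frac{|\Cov(\xi'P\xi,\,e'\xi)|}{\sqrt{1-t}}\le\frac{2|P|}{\sqrt{1-t}}\le\frac{16|I-\Gamma_t|}{\sqrt{1-t}} .
\]
The Lebesgue density of $W_t$ is proportional to $h_t(x)e^{-|x|^2/(2t)}$, and $h_t$ is log-concave by (F1). So (F2) also applies to $W_t$, and
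\[
\Var\Theta\le\int\Var\big(|I-\Gamma_t^2|^2\big)\,dt\le256\int\frac{E|I-\Gamma_t|^2}{1-t}\,dt=512\phi .\qedhere
\]
\end{proof}

\subsection{A Coupling of $m+1$ Gaussian Vectors}

Let $c=4m/(4m-1)$ and $\theta=c\sqrt{m/n}$. Then $\theta<1$, because $(m+1)(4m-1)^2-16m^3=8m^2-7m+1>0$.

\begin{lemma}\label{lem:couple}
Let $\eta\in(0,1/4)$, $r>0$ and $R=-\log\gamma(\|x\|\le r)$. There are random vectors $U_1,\ldots,U_n$ in $\R^d$, with joint density $q$ with respect to $\gamma$, such that:
\begin{enumerate}[label=(\alph*)]
\item each $U_i$ has law $\gamma$;
\item for nonempty $A\subseteq\{1,\ldots,n\}$, the density $q_A$ of $(U_i)_{i\in A}$ is at most $\omega^{|A|-1}$, where $\omega=\exp\big(R/m+C(1+\sqrt R)\big)$;
\item $\sum_{i\ne l}\Cov(g_i(U_i),g_l(U_l))\le(1/m+\eta)\sum_i\Var g_i(U_i)$ for all $g_i\in L^2(\gamma)$;
\item $\|n^{-1}\sum_iU_i\|<\theta r/\sqrt m$ with probability at least $1-\eta$.
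\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: the gain from dilation.} Take $\cK=\{\|x\|\le cr\}$, with $\phi,W,B,\Gamma,\Theta$ as above. The function $z\mapsto\log\gamma(z\cK)$ is concave. Its derivative at $z=1$ is $d-E|W_1|^2$, by a change of variables. At $z=1/c=1-1/(4m)$ its value is $-R$. The tangent line bound and Lemma~\ref{lem:theta} give
\begin{equation}\label{eq:key}
\phi+\frac{E\Theta}{4m}\le R .
\end{equation}

\textbf{Step 2: a first coupling.} Let $D_t=(I-\Gamma_t^2)/m$, so that $0\preceq D_t\preceq I/m$. Let $B^1,\ldots,B^n$ be independent Brownian motions, independent of $W$, with average $\bar B$. Define
\[
U_i(t)=\frac1{\sqrt n}\int_0^t\Gamma_z\,dB_z+\int_0^t(I+D_z)^{1/2}\,d(B^i_z-\bar B_z),\qquad U_i=U_i(1).
\]
The covariation rate of $U_i$ and $U_l$ is $\Gamma_t^2/n+(\mathbf 1\{i=l\}-1/n)(I+D_t)$. This equals $I$ if $i=l$ and $-D_t$ otherwise. By L\'evy's theorem, each $U_i(\cdot)$ is a Brownian motion in the joint filtration, so (a) holds. The mean of the $U_i$ is $W_1/\sqrt n$, so the event in (d) has probability one.

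Write $g_i(U_i)=Eg_i(U_i)+\int\zeta_i'\,dU_i$. Then
\begin{equation}\label{eq:cov}
\sum_{i\ne l}\Cov(g_i(U_i),g_l(U_l))=-E\int\sum_{i\ne l}\zeta_i'D\zeta_l\,dt\le E\int\sum_i\zeta_i'D\zeta_i\,dt\le\frac1m\sum_i\Var g_i(U_i).
\end{equation}

When $m\ge2$, we also need a hypercontractive bound, which we prove as in Neveu (1976). Let $f_1,f_2$ be bounded and bounded away from zero, and let $i\ne l$. Let $F_1,F_2$ be the martingales with terminal values $f_1(U_i),f_2(U_l)$, and write $dF_1=F_1x'dU_i$ and $dF_2=F_2y'dU_l$. The drift of $(F_1F_2)^{2/3}$ is
\[
(F_1F_2)^{2/3}\Big(-\tfrac19|x|^2-\tfrac19|y|^2-\tfrac49x'Dy\Big)\le0,
\]
since $0\preceq D\preceq I/2$. Hence $E(f_1f_2)^{2/3}\le(Ef_1\,Ef_2)^{2/3}$. By approximation, this extends to $f_1=g_i^2$ and $f_2=g_l^2$. H\"older's inequality then gives, for every event $\mathcal F$,
\begin{equation}\label{eq:small}
E\big[|g_i(U_i)g_l(U_l)|;\mathcal F\big]\le\Pr(\mathcal F)^{1/4}\,\|g_i\|_{L^2}\|g_l\|_{L^2}.
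\end{equation}

\textbf{Step 3: costs.} We claim that for $|A|\ge2$, the vector $(U_i)_{i\in A}$ has a cost satisfying
\begin{equation}\label{eq:costs}
L_A\le(|A|-1)R/m+\xi_A,\qquad E\xi_A^2\le CR .
\end{equation}
First let $|A|=k+1$ with $1\le k\le m-1$. Let $H$ be the square root of the covariation rate of $(U_i)_{i\in A}$. Each eigenvalue $x\in(0,1]$ of $\Gamma_t$ gives $H_t$ the eigenvalue $(1-k(1-x^2)/m)^{1/2}$ once, and the eigenvalue $(1+(1-x^2)/m)^{1/2}$ with multiplicity $k$. By concavity of the square root, these differ from one by at most $k(1-x)/m$ and $(1-x)/m$, respectively. Thus
\[
\cE(H)\le\frac{k(k+1)}{m^2}\,\cE(\Gamma)\le\frac km\,\cE(\Gamma).
\]
Lemma~\ref{lem:cost}, \eqref{eq:conc} and $\phi\le R$ give \eqref{eq:costs}.

Now let $A=\{1,\ldots,n\}$. An orthogonal transformation in the index $i$ maps $(U_1,\ldots,U_n)$ to $(W_1,Z_1,\ldots,Z_m)$. Given the path of $W$, the $Z_i$ are i.i.d.\ $N(0,I+\bar D)$, where $\bar D=\int D_t\,dt$. Let $\ell$ be the logarithm of the density of this law with respect to $\gamma$. Conditioning on $W$ shows that
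\[
L_A=\phi+\sum_{i=1}^m\ell(Z_i)
\]
is a cost. Given $W$, each $\ell(Z_i)$ is distributed as $\frac12G'\bar DG-\frac12\log\det(I+\bar D)$ with $G\sim\gamma$. Its mean is at most $|\bar D|^2/4$ and its variance is $|\bar D|^2/2$. Also, $|\bar D|^2\le\Theta/m^2$ by Jensen's inequality. Hence
\[
E[L_A\mid W]\le\phi+\frac{\Theta}{4m},\qquad\Var(L_A\mid W)\le\frac{\Theta}{2m}.
\]
Now \eqref{eq:key} and Lemma~\ref{lem:theta} give \eqref{eq:costs}.

\textbf{Step 4: truncation.} Let $\delta>0$ be a small constant, depending only on $m$ and $\eta$. By \eqref{eq:costs} and Chebyshev's inequality, outside an event $\mathcal B$ of probability at most $\delta$ we have $L_A\le(|A|-1)R/m+C\sqrt R$ for all $|A|\ge2$. Let $\mathcal F$ be the union of $\mathcal B$ and an independent event of probability $\sqrt\delta$. Then $p=\Pr(\mathcal F)\in[\sqrt\delta,2\sqrt\delta]$.

On $\mathcal F$, redraw the $U_i$ independently from their conditional marginal laws given $\mathcal F$. This preserves (a), and (d) holds if $2\sqrt\delta\le\eta$. For $|A|\ge2$, the new density satisfies
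\[
q_A\le e^{(|A|-1)R/m+C\sqrt R}+p^{1-|A|},
\]
which gives (b).

If $m=1$, (c) holds for every coupling by Cauchy--Schwarz. Otherwise, take the $g_i$ centered. Redrawing changes the covariance of $g_i(U_i)$ and $g_l(U_l)$ by
\[
-E[g_ig_l;\mathcal F]+p^{-1}E[g_i;\mathcal F]\,E[g_l;\mathcal F].
\]
Here $|E[g_i;\mathcal F]|=(1-\sqrt\delta)\,|E[g_i;\mathcal B]|\le\sqrt\delta\,\|g_i\|_{L^2}$. By \eqref{eq:small}, the change is at most $(p^{1/4}+\sqrt\delta)\|g_i\|_{L^2}\|g_l\|_{L^2}$. For small $\delta$, (c) follows from \eqref{eq:cov}.
\end{proof}

\subsection{Realizing the Coupling on a Sample}

\begin{lemma}\label{lem:sample}
Let $q$ satisfy (a)--(c) of Lemma~\ref{lem:couple} for some $\omega\ge1$ and $\eta\in(0,1/4)$. Let $\mathcal G\subseteq(\R^d)^n$ be an open set with probability at least $1-\eta$ under $q$. Draw $n$ blocks of $K\ge\omega$ points each, all independently from $\gamma$. With probability at least $1-CK^ne^{-K/(C\omega)}$, there is a way to select at random one point $j_i$ from each block $i$ such that, given the points:
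\begin{enumerate}[label=(\roman*)]
\item each $j_i$ is uniform on its block;
\item $\sum_{i\ne l}\Cov(g_i(j_i),g_l(j_l))\le(1/m+2n\eta)\sum_i\Var g_i(j_i)$ for all functions $g_i$;
\item the selected tuple lies in $\mathcal G$ with probability at least $1-5\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: an invariant.} Partition $\R^d$ into finitely many cells of positive measure, fine enough that the product cells contained in $\mathcal G$ have total probability at least $1-2\eta$. Let $\chi$ be the indicator of the other product cells. Replace $q$ by its $\gamma$-average on each product cell. This preserves (a)--(c), since conditional expectation does not increase variance.

For finite blocks $I_1,\ldots,I_n$ of points, let $\av{\cdot}$ denote the uniform average over their product. From now on, $q_A$ denotes the uniform average of $q$ over the blocks outside $A$. Put $\rho=1/m+\eta$. Call the blocks \emph{$u$-good} if
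\begin{enumerate}[label=(\arabic*)]
\item $|q_{\{i\}}-1|\le u$ for all $i$;
\item $q_A\le(1+u)\,\omega^{|A|-1}$ for all nonempty $A$;
\item $\sum_{i\ne l}\av{(q_{\{i,l\}}-1)g_ig_l}\le(\rho+u)\sum_i\av{g_i^2}$ for all functions $g_i$ on $I_i$;
\item $\av{q\chi}\le2\eta+u$.
\end{enumerate}
In (3), it suffices to consider functions that are constant on cells. So the conditions depend only on the cell frequencies. They hold with $u=0$ at the population frequencies. By continuity and the law of large numbers, i.i.d.\ blocks are $(\eta/2)$-good with probability tending to one as their sizes grow.

\textbf{Step 2: halving one block.} Suppose the blocks are $u$-good with $u\le1$, all have size at most $2N$, and $|I_k|=2N$. Pair consecutive points of $I_k$, and keep one point of each pair by a fair coin toss.

Let $H(x)$, $x\in I_k$, be matrices of order at most $2mN$ with
\begin{equation}\label{eq:H}
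0\preceq H(x)\preceq9m\omega I,\qquad\av H\preceq9mI .
\end{equation}
Halving changes $\av H$ by a sum, with independent signs, of the matrices $(H(x)-H(x'))/(2N)$ over the pairs $\{x,x'\}$. Since $(H(x)-H(x'))^2\preceq2H(x)^2+2H(x')^2$, their squares sum to at most $(81m^2\omega/N)I$. By (F4), the change exceeds $z$ in operator norm with probability at most $4mN\exp(-z^2N/(162m^2\omega))$.

We apply this to the following choices of $H$. The scalar choices are $q_{A\cup\{k\}}(x_A,x)/\omega^{|A|-1}$, for each nonempty $A$ not containing $k$ and each $x_A$, and the average of $q\chi$ over the blocks other than $k$. They satisfy \eqref{eq:H} by (2).

The other two choices are quadratic forms in $g=(g_l)_{l\ne k}$, with squared norm $\sum_{l\ne k}\av{g_l^2}$. Let $\av{\cdot}_x$ denote the average over the other blocks, with coordinate $k$ fixed at $x$. Define
\[
H_1(x)[g]=\Big\langle q\,\Big(\sum_{l\ne k}g_l\Big)^2\Big\rangle_x,\qquad H_2(x)[g]=(Tg)(x)^2,\qquad(Tg)(x)=\sum_{l\ne k}\av{(q_{\{k,l\}}-1)g_l}_x .
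\]
By Cauchy--Schwarz and $\av{q_{\{k,l\}}+1}_x\le3$,
\[
H_1(x)[g]\le m\sum_{l\ne k}\av{q_{\{k,l\}}\,g_l^2}_x,\qquad H_2(x)[g]\le3m\sum_{l\ne k}\av{(q_{\{k,l\}}+1)\,g_l^2}_x .
\]
So both forms satisfy \eqref{eq:H}, again by (2).

There are at most $CN^m$ choices in all. Hence, with probability at least $1-CN^n\exp(-z^2N/(162m^2\omega))$, none of their averages changes by more than $z$. Then (1), (2) and (4) hold with $u+z$, because $q_A$ is merely restricted when $k\in A$.

The left side of (3) equals $\Phi[g]+2\av{g_k\,Tg}$, where
\[
\Phi[g]=\av{H_1}[g]-\sum_{l\ne k}\av{q_{\{l\}}g_l^2}-\sum_{i\ne l;\ i,l\ne k}\av{g_i}\av{g_l}.
\]
Maximizing over $g_k$ shows that (3) is equivalent to
\[
\Phi+\av{H_2}/(\rho+u)\preceq(\rho+u)I .
\]
The form $\Phi$ changes by at most $2z$, the form $\av{H_2}$ changes by at most $z$, and $1/\rho\le m$. So the new blocks are $(u+(m+2)z)$-good.

\textbf{Step 3: iteration.} Start from i.i.d.\ blocks of size $2^\lambda K$. For $\nu=\lambda-1,\ldots,0$, halve each block in turn to size $N=2^\nu K$, using $z_\nu=z_02^{-\nu/4}$. Choose $z_0$ so that $n(m+2)\sum_{\nu\ge0}z_\nu=\eta/2$. Because $K\ge\omega$, the failure probabilities add up to at most
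\[
C\sum_{\nu\ge0}(2^\nu K)^n\exp\big(-2^{\nu/2}K/(C\omega)\big)\le C'K^ne^{-K/(C\omega)} .
\]
The coin tosses are independent of the points, so the surviving points are i.i.d.\ from $\gamma$. Let $\lambda\to\infty$. We conclude that i.i.d.\ blocks of size $K$ are $\eta$-good with the probability stated in the lemma.

\textbf{Step 4: exact marginals.} Suppose the blocks are $\eta$-good. The deficits $d_i=1-q_{\{i\}}/(1+\eta)$ take values in $[0,2\eta]$ and have a common average $p\le2\eta$. Select $(j_1,\ldots,j_n)$ with density
\[
\frac{q}{1+\eta}+p^{1-n}\prod_id_i
\]
relative to the uniform law, omitting the second term if $p=0$. Its marginals are uniform. For centered $g_i$, we have $\av{d_ig_i}^2\le2\eta p\av{g_i^2}$. With (3), this bounds the sum of covariances by $(\rho+\eta+2m\eta)\sum_i\av{g_i^2}$, which is (ii). By (4), the probability of missing $\mathcal G$ is at most $3\eta+p\le5\eta$.
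\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\eta=\eps/(6+4mn)$, $r=r(m-\eps)$, $R=(m-\eps)\log J$ and $K=\lfloor J/n\rfloor$. Lemma~\ref{lem:couple} gives a density $q$ for which, when $J$ is large, we may take $\omega=J^{1-\eps/(2m)}$. Let $\mathcal G$ be the open set of tuples whose mean has seminorm less than $\theta r/\sqrt m$. The failure probability $\pi_J$ in Lemma~\ref{lem:sample} then satisfies $J^m\pi_J\le\eta$ for large $J$.

\textbf{The design.} The event $\{\|\bar X\|\le r/\sqrt J\}$ has probability $e^{-R}\ge J^{-m}$. Independently of the data, draw $\xi$ from the law of $\bar X$ conditioned on this event, and put
\[
X_j'=X_j-\bar X+\xi .
\]
The centered sample is independent of $\bar X$. So $X'$ is distributed as an i.i.d.\ sample conditioned on an event of probability at least $J^{-m}$.

Order the units uniformly at random, and form $n$ blocks of size $K$ from the first $nK$. If the points $X'_j$ in these blocks are $\eta$-good, select $S$ as in Lemma~\ref{lem:sample}. Otherwise, select one unit from each block uniformly and independently. Finally, with probability $4mn\eta$, discard this selection and use complete randomization with $n$ treated units. (If the original covariance is singular, also use complete randomization for data outside the Gaussian support.)

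\textbf{Balance.} The blocks fail to be $\eta$-good with probability at most $J^m\pi_J\le\eta$. So the selected points lie in $\mathcal G$ with probability at least $1-\eta-5\eta-4mn\eta=1-\eps$. In that case, since $\theta<1$, for large $J$,
\[
\Delta(S)=\|\bar X'_S-\xi\|\le\frac{\theta r}{\sqrt m}+\frac r{\sqrt J}\le b(m-\eps).
\]

\textbf{Robustness.} Fix any $X$ and $y$. Given the ordering and $\xi$, the block selection satisfies (i) and (ii) of Lemma~\ref{lem:sample}, whether or not the blocks are good. Each unit is therefore treated with probability $(nK/J)/K=n/J$. The conditional variance of $\bar y_S$ under the block selection is at most
\[
\frac{1+1/m+2n\eta}{n^2}\cdot\frac{(J-1)V(y)}{K}=\Big(\frac1m+2\eta\Big)\frac{J-1}{nK}\,V(y).
\]
At most $m$ units lie outside the blocks. So the conditional mean of $\bar y_S-\bar y$ has square at most $m(J-1)V(y)/(nK)^2$. For large $J$, the two terms add up to at most $(1/m+3\eta)V(y)$. Complete randomization gives at most $V(y)/n$. The mixture thus has
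\[
E[(\bar y_S-\bar y)^2\mid X]\le\Big[(1-4mn\eta)\Big(\frac1m+3\eta\Big)+4m\eta\Big]V(y)\le\Big(\frac1m-\eta\Big)V(y).
\]
This implies \eqref{eq:robust} for large $J$. \qed

\subsection{Proof of Theorem~\ref{th:bench}}

\textbf{Lower bounds.} A union bound over the at most $J^m$ sets gives the lower bound in (i).

For weighted designs, let $h=\lceil J^{\eps/(2m)}\rceil$. Consider the pairs $(S,w')$ in which $|S|=m$ and $w'$ is a weight vector supported in $S$ whose entries are multiples of $1/h$. There are at most $CJ^{m+\eps/2}$ of them. For each pair, $\Delta(w')$ is distributed as $(|w'|^2-1/J)^{1/2}\|X_1\|$, and $|w'|^2\ge1/m$. Hence $\Pr(\Delta(w')\le b(\alpha))\le J^{-\alpha}$.

Every weight vector $w$ supported in $S$ is within $\ell_1$ distance $m/h$ of such a $w'$. By (F3), $\max_j\|X_j\|\le s(1+2\sqrt{\log J})$ outside an event of probability at most $1/J$. Outside that event, $|\Delta(w)-\Delta(w')|\le\delta_J$ for large $J$. A union bound with $\alpha=m+\eps$ gives (ii).

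For (iii), take $\alpha=m-1+\eps$. Let $\mathcal U$ be the union of the sets $S$ over all pairs with $\Delta(w')\le b(\alpha)$. Then $E|\mathcal U|\le CJ^{1-\eps/2}$. If $\Delta(w)<b(\alpha)-\delta_J$, then, outside the exceptional event, $w$ is supported in $\mathcal U$. The probability that $w$ is supported in $\mathcal U$ is at most
\[
E\sum_{j\in\mathcal U}w_j=E|\mathcal U|/J\le CJ^{-\eps/2}.
\]
With equal weights on $m$ units, the same argument needs no rounding.

\textbf{Upper bound.} Let $r=r(m-\eps)$ and $\cK=\{\|x\|\le r\}$, so that $\phi=(m-\eps)\log J$. Take independent Brownian motions $B^1,\ldots,B^m$, independent of $W$, with average $\bar B$, and put
\[
U_i(t)=m^{-1/2}\int_0^t\Gamma_z\,dB_z+B^i_t-\bar B_t .
\]
The mean of the $U_i(1)$ has seminorm at most $r/\sqrt m$. For $|A|=k$, the covariation rate of $(U_i)_{i\in A}$ is orthogonally equivalent to one block $I-k(I-\Gamma_t^2)/m$ and $k-1$ identity blocks. As in Step 3 of Lemma~\ref{lem:couple}, its square root $H$ has $\cE(H)\le(k/m)^2\cE(\Gamma)$.

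Apply Lemma~\ref{lem:cost}, \eqref{eq:conc} and Chebyshev's inequality. For large $J$, we obtain a sub-probability density $q$ of mass at least $1/2$, supported on tuples whose mean has seminorm at most $r/\sqrt m$. Its marginals satisfy $q_A\le\omega^{|A|}$, where $\omega=J^{1-\eps/(2m)}$.

From the sample, form $\lfloor J^{\eps/(4m)}\rfloor$ disjoint groups. Each group consists of $m$ blocks of size $K=\lfloor J^{1-\eps/(4m)}/m\rfloor$. Within a group, the average of $q$ over the product of the blocks has mean at least $1/2$. Its variance is at most
\[
\sum_{A\ne\emptyset}K^{-|A|}\int q_A^2\,d\gamma\le(1+\omega/K)^m-1\longrightarrow0 .
\]
So, independently and with probability at least $1/2$, each group contains a set $S$ with $\|\bar X_S\|\le r/\sqrt m$. The probability that no group does is at most $2^{-\lfloor J^{\eps/(4m)}\rfloor}$.

Conditioning on $\|\bar X\|\le r/\sqrt J$ multiplies this probability by at most $J^m$, and it leaves the law of $\min_S\Delta(S)$ unchanged. Hence $\min_S\Delta(S)\le r/\sqrt m+r/\sqrt J\le(1+\eps)\,b(m-\eps)$ with probability at least $1-\eps$, for large $J$. \qed

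\subsection{Proof of Theorem~\ref{th:mse}}

By (F1), $r(\alpha)$ is convex and decreasing in $\alpha$. By Markov's inequality, $r(m/2)\le2s$ for large $J$. Therefore, for $\eps\le1/2$,
\[
r(m-\eps)-r(m+\eps)\le\frac{2\eps}{m/2+\eps}\,r(m/2)\le8\eps s .
\]
In the next three displays, $C$ does not depend on $\eps$. Theorem~\ref{th:bench}(ii) gives, for large $J$,
\[
E\min_{w\in\mathcal W_m}\Delta(w)^2\ge b(m-\eps)^2-C\eps s^2 .
\]
For any design with equal treatment probabilities, Jensen's inequality and (F3) give
\[
E\Delta(S)^4\le E\|X_1-\bar X\|^4\le Cs^4 .
\]
By Cauchy--Schwarz, the design of Theorem~\ref{th:main} thus satisfies
\[
E\Delta(S)^2\le b(m-\eps)^2+C\sqrt\eps\,s^2 .
\]
That design is feasible for \eqref{eq:sdp}, so the solution of \eqref{eq:sdp} satisfies the same bound. Taking $\eps$ small proves the first claim.

For the second, note that $\sum_jw_j^2\ge1/m$ on $\mathcal W_m$. By \eqref{eq:mse},
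\[
E\,M(w^*,v^*)-E\min M(w,v)\le\Big(\frac J{J-n}\Big)^2E\Delta(S)^2-E\min_{w\in\mathcal W_m}\Delta(w)^2+\frac{\sigma_N^2}{J-n}-\frac{\sigma_I^2}{mn}.
\]
The first three terms add up to at most $C(\sqrt\eps+1/J)(s^2+\sigma_N^2)$, with $C$ depending only on $m$. This is at most $\sigma_I^2/(2mn)$ when $\eps$ is small and $J$ is large, in terms of $m$ and $\kappa$. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}

Let $\Lambda$ be the supremum in the theorem. Put $u_j=X_j/|X_j|$ and $\psi_j=u_ju_j'$. Apply the definition of $\Lambda$ to each entry of $\psi_j$, and sum. Since the treatment probabilities are equal,
\[
E[|\bar\psi_S|^2\mid X]-|\bar\psi|^2=E[|\bar\psi_S-\bar\psi|^2\mid X]\le\frac J{J-1}\,\Lambda .
\]
Here $E|\bar\psi|^2\le1/J+1/d\to0$. Let $\rho_S$ be the average of $u_i'u_j$ over distinct $i,j\in S$. Then
\[
|\bar u_S|^2=\frac{1+m\rho_S}{n},\qquad|\bar\psi_S|^2\ge\frac{1+m\rho_S^2}{n},
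\]
where the inequality is Jensen's. Moreover,
\[
E|\bar u_S|\le\frac{E\Delta(S)+E|\bar X|}{\sqrt d}+E\Big|1-\frac{|X_1|}{\sqrt d}\Big|\longrightarrow0 .
\]
So $\rho_S\to-1/m$ in probability and, being bounded, in $L^1$. It follows that $\Lambda\ge(1+1/m)/n-o_P(1)=1/m-o_P(1)$. \qed

\end{document}
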